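\documentclass[12pt]{article}
\usepackage{a4wide, amsmath, amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Gh}{{\Gamma_h}}
\newcommand{\nablas}{\nabla_\Gamma}
\newcommand{\nablash}{\nabla_{\Gamma_h}}
\newcommand{\divs}{\operatorname{div}_\Gamma}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\title{\bf The Facet Finite Element Method for Membranes on Surfaces:
Convergence to the Wrong Material Law}
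\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the constant strain triangle for linear membrane shells on polyhedra
inscribed in a smooth closed surface, and show that it is in general not
convergent. On strictly convex surfaces the method is uniformly stable, and
along subsequences its solutions converge weakly to those of a membrane made of
a softer, mesh dependent material. The material is the correct one if and only
if a discrete curvature tensor converges in mean square. This fails almost
surely if the nodes are moved at random by a small fixed fraction of the mesh
size. An edge stabilization restores first order convergence of the stress.
\end{abstract}

\section{Introduction}

In this paper we determine what is computed when a membrane shell is replaced
by an assembly of flat constant strain triangles. This is the classical
engineering model of a curved membrane. It is also what one obtains from the
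recipe used by Hansbo and Larson \cite{HaLa17} for Darcy flow: discretize a
vector field by its three Cartesian components, and replace the surface and its
normal by those of a triangulation. For Darcy flow they prove that the resulting
geometric error vanishes under refinement. The membrane equations form a system
of the same type, with the stress in the role of the flux. We show that for this
system the geometric error persists in the limit and changes the constitutive
law, although the element passes the patch test and the facet normals converge
uniformly.

The error is governed by the differences $d_i$ between a discrete curvature
tensor at the nodes $x_i$ and the exact one. With $\sigma$ the exact stress and
$A_i$ the nodal areas, let
$\eta_h(\sigma)^2=\sum_i A_i(\sigma(x_i):d_i)^2$. For quasi uniform meshes we
prove the following.
\begin{itemize}
\item On any closed surface $\eta_h(\sigma)$ bounds the stress error from below,
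and on a strictly convex surface also from above, up to constants and terms of
order $h$. Unless $\eta_h(\sigma)\to0$, the displacements do not converge to the
exact one even weakly (Theorem \ref{thm:error}).
\item On a strictly convex surface every sequence of meshes has a subsequence
along which, for all loads, the displacements converge weakly to the solution of
a membrane problem with compliance tensor $\mcC^{-1}+\mcD(x)$ in place of
$\mcC^{-1}$. The field $\mcD\geq0$ is comparable to the local second moment of the
$d_i$ (Theorem \ref{thm:limit}).
\item On such a surface, a small random perturbation of any mesh family makes
the method fail, almost surely, for every nonzero load
(Theorem \ref{thm:random}). For a pressurized sphere with Poisson's ratio $0.3$
there are simple shape regular meshes on which the mean expansion is at least
$75\%$ too large for all small $h$ (Theorem \ref{thm:sphere}).
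\end{itemize}
As a complement we verify that a penalty on the change of the dihedral angles
restores first order convergence (Theorem \ref{thm:stab}).

The analysis of surface finite elements goes back to \cite{Dz88}, see also
\cite{De09}. Geometric errors for tangential vector and tensor fields are
estimated in \cite{HaLa17,HaLaLa20,HaPr23,DeKi26}. A membrane differs in that
the normal displacement is a true unknown whose gradient is not controlled by
the energy \cite{CiLo96}. The tangential formulation that we use is taken from
\cite{HaLa14}, where the computations employ interpolated nodal normals; that
variant does not suffer from the defect, see Remark \ref{rem:normal}. Facet
elements with bending stiffness and their consistency problems are discussed in
\cite{BeTrDu89,ChBa11}, and their locking in \cite{AkSP92}. It is known that
discrete mean curvatures need not converge in $L^2$ \cite{HiPoWa06,HaLaZa15},
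and our lower bound for the stress is a mechanical counterpart of this fact. We
are not aware of an earlier result on the limit of the displacements. The
phenomenon resembles Babu\v{s}ka's plate paradox \cite{BaPi90}, with the material
law affected instead of the boundary condition.

Our main tool is a discrete Korn inequality, which is a uniform version of Dehn's
rigidity theorem \cite{De16} for fine inscribed polyhedra that need not be convex.
A discrete Korn inequality for higher order elements is given in
\cite{GaHuLiZh26}. Our proof rests on an identity that extends the known relation
between infinitesimal deformations and the cotangent Laplacian
\cite{LaPi16,IzLa24}. The limit is identified by the method of oscillating test
functions \cite{MuTa97}.

The paper is organized as follows. Section 2 states the membrane problem and
Section 3 the finite element methods. In Section 4 we compute the leading term of
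the geometric error. Section 5 contains the stability estimate, the error
estimates, and the limit problem. In Section 6 we apply the theory to three
families of meshes.

\section{The Membrane Problem on a Surface}

\subsection{The Surface}

Throughout, $\Gamma\subset\IR^3$ is a smooth, closed, connected surface. We write
$\rho$ for its signed distance function, $n=\nabla\rho$ for the exterior normal,
$p$ for the closest point mapping, and $P=I-n\otimes n$. We call $\Gamma$ an
\emph{ovaloid} if its Gauss curvature is positive everywhere. The norm in
$L^2(\Gamma)$ is denoted by $\|\cdot\|$.

\subsection{Tangential Calculus}

For $v:\Gamma\to\IR^3$ let $Dv=v\otimes\nablas$ be the tangential Jacobian, so
that $(Dv)n=0$. The curvature tensor $\kappa=Dn$ is positive definite on the
tangent planes of an ovaloid. With $v_t=Pv$ and $v_n=v\cdot n$, the membrane
strain is
\begin{equation}\label{eq:strain}
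\eps(v)=\sym(PDv)=\eps(v_t)+v_n\kappa .
\end{equation}
By a \emph{tensor field} we mean a field of symmetric matrices with $\tau=P\tau P$,
and $\Sigma$ is the space of square integrable tensor fields. For smooth $\tau$,
Green's formula reads
\begin{equation}\label{eq:green}
(\tau,\eps(v))_\Gamma=-(\divs\tau,v)_\Gamma .
\end{equation}

\subsection{The Surface Membrane Problem}

Let $\mcC\tau=2\mu\tau+\lambda(\tr\tau)P$, where $\mu>0$ and $\lambda\geq0$ are the
plane stress Lam\'e constants. Poisson's ratio is $\nu=\lambda/(2\mu+\lambda)$.
The stress $\sigma$ and the displacement $u$ satisfy
\begin{equation}
-\divs\sigma=f,\qquad \mcC^{-1}\sigma-\eps(u)=0\qquad\text{on }\Gamma .
\end{equation}
Let $\mcR=\{x\mapsto b+\omega\times x\}$ be the space of rigid motions. A
\emph{load} is a field $f\in[L^2(\Gamma)]^3$ orthogonal to $\mcR$. Let $V$ be the
space of vector fields with finite norm
\begin{equation}
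\|v\|_V^2=\|v_t\|^2_{H^1(\Gamma)}+\|v_n\|^2,
\end{equation}
and let $V^0$ be the subspace that is $L^2$ orthogonal to $\mcR$. Note that
$\|PDv\|\leq C\|v\|_V$. The weak problem is: find $u\in V^0$ such that
\begin{equation}\label{eq:weak}
a(u,v):=(\mcC\eps(u),\eps(v))_\Gamma=(f,v)_\Gamma\qquad\forall v\in V .
\end{equation}
On a general surface we only consider loads for which a smooth solution exists.

For ovaloids we use the following classical result from the solution of Weyl's
problem, see \cite{Ni53} and \cite[Chapters 8 and 9]{HaHo06}: \emph{for each smooth
tensor field $\tau$ the equation $\eps(v)=\tau$ has a smooth solution, which is
unique up to $\mcR$.}

\begin{lem}\label{lem:cont}
If $\Gamma$ is an ovaloid, then $\eps:V^0\to\Sigma$ is an isomorphism. Problem
(\ref{eq:weak}) has a unique solution for every load, and $u$ and $\sigma$ are
smooth if $f$ is smooth.
\end{lem}
\begin{proof}
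Let $\Pi$ be the pointwise orthogonal projection onto the tensors orthogonal to
$\kappa$. By (\ref{eq:strain}), $\eps(v)=\tau$ is equivalent to
\[
\Pi\eps(v_t)=\Pi\tau,\qquad v_n=|\kappa|^{-2}(\tau-\eps(v_t)):\kappa .
\]
The operator $\Pi\eps$ acts between bundles of rank two, with symbol
$b\mapsto\Pi\sym(b\otimes\xi)$. The symbol is injective for $\xi\neq0$, since
$\sym(b\otimes\xi)$ is never definite. Thus $\Pi\eps$ is elliptic. Its range is
closed, and solutions with smooth data are smooth. The classical result now shows
that $\eps:V\to\Sigma$ is onto with kernel $\mcR$. Finally, (\ref{eq:weak}) gives
$\sigma:\kappa=f_n$ and an equation for $\Pi\sigma$ involving the adjoint of
$\Pi\eps$, which is also elliptic. Hence $\sigma$, and then $u$, is smooth when $f$ is.
\end{proof}

\section{The Finite Element Method}

\subsection{Triangulation of the Surface}\label{sec:mesh}

Let $\Gh$, $0<h\leq h_0$, be polyhedral surfaces with vertices $x_i\in\Gamma$, flat
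triangles $K\in\mcK_h$, and edges $E\in\mcE_h$. We assume that the triangulations
are shape regular and quasi uniform with mesh size $h$, and that $p:\Gh\to\Gamma$
is a bijection. We use $p$ to identify functions on $\Gh$ with functions on $\Gamma$.
The exterior facet normal, the tangential projection, and the tangential Jacobian
on $\Gh$ are denoted by $n_h$, $P_h$, and $D_h$.

The constants in $\lesssim$ and $\sim$ depend only on $\Gamma$, the material, and the
mesh regularity, and $h_0$ is small enough in terms of these. The constants in
$O(\cdot)$ may in addition depend on the fixed smooth fields under consideration.
We recall from \cite{Dz88,De09} that on $\Gh$
\begin{gather}\label{eq:geom}
|\rho|\lesssim h^2,\qquad |n-n_h|\lesssim h,\qquad |1-d\Gamma/d\Gh|\lesssim h^2,
\\ \label{eq:chain}
D_hv=Dv\,(I-\rho\nabla^2\rho)P_h,\qquad |D_hv|\sim|Dv| .
\end{gather}

\subsection{Finite Element Spaces and Interpolation}

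Let $V_h$ be the space of continuous piecewise linear maps $\Gh\to\IR^3$, let
$V_h^0=V_h\cap V^0$, and let $\pi_h$ be the nodal interpolant. We write $\varphi_i$
for the hat functions, $A_i=\int_\Gh\varphi_i\sim h^2$, and $n_i=n(x_i)$. For
$v\in V_h$ we have
\begin{equation}\label{eq:inverse}
h\|Dv\|\lesssim\|v\|,\qquad \|v\|^2\sim\sum_iA_i|v(x_i)|^2 .
\end{equation}
For $r\in\mcR$ the interpolant $\pi_hr$ is a rigid motion of $\Gh$, and
$\|r-\pi_hr\|\lesssim h^2\|r\|$. Hence each $v\in V_h$ splits uniquely as
\begin{equation}\label{eq:split}
v=v^0+\pi_hr,\qquad v^0\in V_h^0,\quad r\in\mcR,\qquad
\|r\|\lesssim\inf_{w\in V^0}\|v-w\| .
\end{equation}
We put $\pi_h^0w=(\pi_hw)^0$. For smooth $w\in V^0$ we then have
$\|w-\pi_h^0w\|_V=O(h)$.

\subsection{The Facet Method}

Define $\eps_h(v)=\sym(P_hD_hv)$ and $\mcC_h\tau=2\mu\tau+\lambda(\tr\tau)P_h$. The
method is: find $u_h\in V_h^0$ such that
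\begin{equation}\label{eq:fem}
a_h(u_h,v):=(\mcC_h\eps_h(u_h),\eps_h(v))_\Gh=(f,v)_\Gh\qquad\forall v\in V_h^0 .
\end{equation}
The discrete stress is $\sigma_h=\mcC_h\eps_h(u_h)$. Since $\eps_h(\pi_hr)=0$ and
$(f,r)_\Gamma=0$ for $r\in\mcR$, it follows from (\ref{eq:geom}) and (\ref{eq:split})
that any solution satisfies
\begin{equation}\label{eq:femall}
|a_h(u_h,v)-(f,v)_\Gamma|\lesssim h^2\|f\|\,\|v\|\qquad\forall v\in V_h .
\end{equation}

\begin{rem}
On one triangle, $v\mapsto\eps_h(v)$ maps the nine nodal displacements onto the three
constant strains, and its kernel consists of the rigid motions. So this is the only
symmetric three node element with translational unknowns that annihilates rigid
motions and reproduces the energy of constant strains of the facet.
\end{rem}

\subsection{A Stabilized Method}

Let $m_{E,K}$ be the exterior unit conormal of $K$ on its edge $E$, and set
\begin{equation}
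j_E(v)=\sum_{K\supset E}n_h|_K\cdot(D_hv|_K)\,m_{E,K},\qquad
s_h(v,w)=\sum_{E\in\mcE_h}j_E(v)j_E(w).
\end{equation}
Up to sign, $j_E(v)$ is the linearized change of the dihedral angle. Thus $s_h$ is a
hinge energy as in \cite{GrHiDeSc03}, and a rigid motion invariant form of the jump
penalty in \cite{HaLaZa15}. For fixed $\gamma>0$ the stabilized method is: find
$u_h\in V_h^0$ such that
\begin{equation}\label{eq:stabfem}
a_h(u_h,v)+\gamma h^2s_h(u_h,v)=(f,v)_\Gh\qquad\forall v\in V_h^0 .
\end{equation}

\section{Preliminary Results}

\subsection{Comparison of the Strains}

Let $\theta(v)=(Dv)^Tn$, so that $Dv=PDv+n\otimes\theta(v)$. Observe that
$\nablash\rho=P_hn$ and $|P_hn|\lesssim h$.

\begin{lem}\label{lem:strains}
For Lipschitz $v$ and any tensor field $\tau$ we have, almost everywhere,
\begin{align}\label{eq:crude}
|\eps_h(v)-\eps(v)|\leq|P_hD_hv-PDv|&\lesssim h|Dv|,
\\ \label{eq:fine}
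|\tau:\eps_h(v)-\tau:\eps(v)-\nablash\rho\cdot\tau\theta(v)|&\lesssim h^2|\tau|\,|Dv| .
\end{align}
\end{lem}
\begin{proof}
The first bound is immediate from (\ref{eq:geom}) and (\ref{eq:chain}). These also give
\[
P_hD_hv=P_h(PDv)P_h+P_hn\otimes P_h\theta(v)+O(h^2|Dv|).
\]
Contract with $\tau=P\tau P$. Since $PDv$ and $\theta(v)$ are tangential and
$PP_hP=P-Pn_h\otimes Pn_h=P+O(h^2)$, we obtain (\ref{eq:fine}).
\end{proof}

For smooth $w$ it follows from (\ref{eq:crude}) and interpolation that, uniformly,
\begin{equation}\label{eq:interp}
\eps_h(\pi_hw)=\eps(w)+O(h),\qquad \mcC_h\eps_h(\pi_hw)=\mcC\eps(w)+O(h).
\end{equation}

\subsection{The Discrete Curvature Tensor}

By (\ref{eq:strain}), $\kappa$ is the strain caused by a unit normal displacement. A
unit normal displacement of the node $x_i$ causes the discrete strain
\begin{equation}\label{eq:bump}
\eps_h(\varphi_in_i)=\sym(P_hn_i\otimes\nablash\varphi_i),\qquad
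|\eps_h(\varphi_in_i)|\lesssim1 .
\end{equation}
We therefore define the discrete curvature and its defect by
\begin{equation}\label{eq:defect}
\kappa_i=\frac1{A_i}P(x_i)\Big(\int_\Gh\eps_h(\varphi_in_i)\Big)P(x_i),\qquad
d_i=\kappa_i-\kappa(x_i).
\end{equation}
For a continuous tensor field $\tau$ and $v\in V_h$ we set
\begin{equation}
\eta_h(\tau)^2=\sum_iA_i(\tau(x_i):d_i)^2,\qquad
g_h(\tau,v)=\sum_iA_i(\tau(x_i):d_i)(v(x_i)\cdot n_i).
\end{equation}
By (\ref{eq:inverse}) and the bound $|d_i|\lesssim1$,
\begin{equation}\label{eq:gbound}
|g_h(\tau,v)|\lesssim\eta_h(\tau)\|v\|,\qquad
\limsup_{h\to0}\eta_h(\tau)\lesssim\|\tau\| .
\end{equation}

The defect can be computed in the plane. Let $S$ be a planar star of triangles around a
node, with hat function $\varphi$ and nodal interpolant $\pi$. For a symmetric
$2\times2$ matrix $k$ put $Q(y)=-\frac12y\cdot ky$ and
\begin{equation}\label{eq:planar}
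d(S,k)=\frac3{|S|}\int_S\sym(\nabla\pi Q\otimes\nabla\varphi)-k
=\frac3{|S|}\int_S\sym(\nabla(\pi Q-Q)\otimes\nabla\varphi).
\end{equation}
The two expressions agree by partial integration. They are invariant under
translations and dilations of $S$, and depend smoothly on its nodes.

\begin{lem}\label{lem:planar}
Let $S_i$ be the orthogonal projection of the star of $x_i$ onto the tangent plane at
$x_i$. Then $|d_i-d(S_i,\kappa(x_i))|\lesssim h$.
\end{lem}
\begin{proof}
Write points as $x_i+y+zn_i$ with $y\perp n_i$. Near $x_i$ the surface is the graph
$z=Q(y)+O(|y|^3)$ with $k=\kappa(x_i)$. On the star we thus have
$P_hn_i=\nablash z=\nabla\pi Q+O(h^2)$, $|\nabla\pi Q|\lesssim h$, and
$\nablash\varphi_i=\nabla\varphi+O(1)$. The projection changes areas by a factor
$1+O(h^2)$. Insert this in (\ref{eq:bump}) and (\ref{eq:defect}).
\end{proof}

\begin{rem}
Elementwise partial integration gives
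$\kappa_i=(2A_i)^{-1}\sum_{E\ni x_i}\beta_E|E|\,m_E\otimes m_E+O(h)$, where $\beta_E$ is
the signed exterior dihedral angle and $m_E$ is either conormal of $E$. This is the
curvature tensor of Cohen-Steiner and Morvan \cite{CoMo03}, evaluated on a single star.
\end{rem}

\subsection{The Geometric Error}

We define the geometric error functional
\begin{equation}
G_h(\tau,v)=(\tau,\eps_h(v))_\Gh-(\tau,\eps(v))_\Gamma .
\end{equation}

\begin{lem}\label{lem:geomerr}
For each smooth tensor field $\tau$ and all $v\in V_h$,
\begin{equation}\label{eq:geomerr}
|G_h(\tau,v)-g_h(\tau,v)|\lesssim h\|\tau\|_{W^1_\infty(\Gamma)}\|v\| .
\end{equation}
\end{lem}
\begin{proof}
Let $\|\tau\|_{W^1_\infty(\Gamma)}=1$. Since $\sum_ih^3|v(x_i)|\lesssim h\|v\|$, it is
enough to bound the left hand side by $Ch^3$ for $v=\varphi_ib$, where $b$ is a unit
vector that is tangent or normal at $x_i$.

\paragraph{Tangential Test Function.} If $b\cdot n_i=0$, then $g_h(\tau,v)=0$ and
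$|\theta(v)|=|b\cdot n|\,|\nablas\varphi_i|\lesssim1$. Integrating (\ref{eq:fine}) over the
star and using (\ref{eq:geom}) gives $G_h(\tau,v)=O(h^3)$.

\paragraph{Normal Test Function.} If $b=n_i$, then (\ref{eq:bump}) gives
$(\tau,\eps_h(v))_\Gh=A_i\tau(x_i):\kappa_i+O(h^3)$. Furthermore $|v_t|\lesssim h$ and
$v_n=\varphi_i+O(h^2)$ on the star. By (\ref{eq:strain}) and (\ref{eq:green}),
\[
(\tau,\eps(v))_\Gamma=-(\divs\tau,v_t)_\Gamma+(\tau:\kappa,v_n)_\Gamma
=A_i\tau(x_i):\kappa(x_i)+O(h^3).
\]
Subtracting the two identities completes the proof.
\end{proof}

\section{Error Estimates}

\subsection{Coercivity and Continuity}

The bounds (\ref{eq:crude}) and (\ref{eq:inverse}) only show that $\eps_h$ is a
perturbation of $\eps$ of size $O(1)$. Coercivity requires the following improvement
of the inverse inequality.

\begin{lem}\label{lem:gradient}
If $\Gamma$ is an ovaloid, then
\begin{equation}\label{eq:gradient}
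h\|Dv\|\lesssim\|\eps_h(v)\|+h\|v\|\qquad\forall v\in V_h .
\end{equation}
\end{lem}
\begin{proof}
Fix a unit vector $b$. Write points as $x=y+zb$ and the field as $v=U+Wb$, with
$y,U\perp b$. The part of $\Gamma$ where $n\cdot b>0$ is the graph of a smooth function
$z=Z(y)$ with negative definite Hessian. Choose a smooth $\chi:\Gamma\to[0,1]$ with
$\chi=1$ where $n\cdot b\geq1/2$ and $\chi=0$ where $n\cdot b\leq1/3$. Let $\chi_K$ be the
largest value of $\chi$ at a vertex of $K$. All sums below run over the elements with
$\chi_K>0$. The projections $\widehat K$ of these elements onto $b^\perp$ are shape
regular, have the same orientation, and lie in a fixed compact subset of the domain of
$Z$. On each of them we regard $U$ and $W$ as affine functions of $y$.

\paragraph{An Elliptic Equation for $W$.} Let $J$ be the counterclockwise rotation of
$b^\perp$ by a right angle, $m$ the exterior normal of $\widehat K$, and $t=Jm$. The matrix
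$B=J(\nabla^2Z)J=J(-\nabla^2Z)J^T$ is bounded and uniformly positive definite on the
triangles $\widehat K$. Let $\psi$ be a continuous piecewise linear function that vanishes
at all nodes where $\chi$ does. On $\partial\widehat K$ put
$F=\partial_tU+(\partial_tW)\nabla Z$. Since $J\nabla\psi$ is constant on $\widehat K$,
Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_{\partial\widehat K}J\nabla\psi\cdot F\,ds
=\int_{\partial\widehat K}(J\nabla\psi\cdot\nabla Z)\,dW
=\int_{\widehat K}B\nabla\psi\cdot\nabla W .
\end{equation}
Now insert $J\nabla\psi=(\partial_m\psi)t-(\partial_t\psi)m$ on the left. When we pass to
the neighboring element, each of $\partial_t\psi$, $m$, and $F$ changes sign. So the terms
$(\partial_t\psi)\,m\cdot F$ cancel in the sum over $K$. They vanish on edges that occur only
once in the sum, because $\psi=0$ there.

On the projection of an edge $E=[x_1,x_2]$, the quantities $\partial_m\psi$, $\partial_tU$,
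and $\partial_tW$ are constant. Since $x_1$ and $x_2$ lie on $\Gamma$, the mean of
$\partial_tZ$ is $(z_2-z_1)/|y_2-y_1|$. The mean of $t\cdot F$ is therefore
\[
\ell_E=\frac{(v(x_2)-v(x_1))\cdot(x_2-x_1)}{|y_2-y_1|^2}
=\frac{(x_2-x_1)\cdot\eps_h(v)|_K\,(x_2-x_1)}{|y_2-y_1|^2}.
\]
Summing (\ref{eq:stokes}) we arrive at
\begin{equation}\label{eq:elliptic}
\sum_K\int_{\widehat K}B\nabla\psi\cdot\nabla W
=\sum_K\int_{\partial\widehat K}\ell_E\,\partial_m\psi\,ds
\lesssim h^{-1}\|\eps_h(v)\|\Big(\sum_K\|\nabla\psi\|^2_{\widehat K}\Big)^{1/2}.
\end{equation}

\paragraph{Choice of Test Function.} Take $\psi=\pi_h(\chi^2W)$. At the vertices of $K$ we
have $|\chi^2-\chi_K^2|\lesssim h\chi_K$, and hence
$\|\nabla\psi-\chi_K^2\nabla W\|_{\widehat K}\lesssim\chi_K\|W\|_{\widehat K}$. With
$X^2=\sum_K\chi_K^2\|\nabla W\|^2_{\widehat K}$, estimate (\ref{eq:elliptic}) yields
\[
X^2\lesssim X\|v\|+h^{-1}\|\eps_h(v)\|(X+\|v\|),
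\qquad\text{and so}\qquad
X\lesssim h^{-1}\|\eps_h(v)\|+\|v\| .
\]

\paragraph{Conclusion.} By compactness there is a finite set of unit vectors $b$ such that,
for every unit vector $n$, those with $n\cdot b\geq1/2$ span $\IR^3$. On each element,
$\chi_K=1$ then holds for three independent vectors $b$ from this set. Adding the estimates
for the components $W=v\cdot b$ gives (\ref{eq:gradient}).
\end{proof}

\begin{lem}\label{lem:korn}
If $\Gamma$ is an ovaloid, then
\begin{equation}\label{eq:korn}
\|\eps_h(v)\|\sim\|v\|_V\qquad\forall v\in V_h^0 .
\end{equation}
Problem (\ref{eq:fem}) has a unique solution, and $\|u_h\|_V+\|\sigma_h\|\lesssim\|f\|$.
\end{lem}
\begin{proof}
The bound $\|\eps_h(v)\|\lesssim\|v\|_V$ follows from (\ref{eq:crude}) and
(\ref{eq:inverse}). Conversely, Lemma \ref{lem:cont}, (\ref{eq:crude}), and
(\ref{eq:gradient}) give
\[
\|v\|_V\lesssim\|\eps(v)\|\lesssim\|\eps_h(v)\|+h\|Dv\|\lesssim\|\eps_h(v)\|+h\|v\|_V,
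\]
and the last term is absorbed for small $h$. The remaining claims follow from the
Lax--Milgram lemma.
\end{proof}

\subsection{The Error Equation}

\begin{lem}\label{lem:erroreq}
On any surface $\Gamma$, let $u$ be a smooth solution to (\ref{eq:weak}), let $u_h$ be a
solution to (\ref{eq:fem}), and let $e_h=u_h-\pi_h^0u$. Then
\begin{equation}\label{eq:erroreq}
a_h(e_h,v)=-g_h(\sigma,v)+O(h)\big(\|v\|+\|\eps_h(v)\|\big)\qquad\forall v\in V_h,
\end{equation}
and the same holds with $G_h$ in place of $g_h$. Furthermore,
\begin{equation}\label{eq:lower}
\eta_h(\sigma)\lesssim\|\eps_h(e_h)\|+O(h),
\end{equation}
and if $\Gamma$ is an ovaloid, then
\begin{equation}\label{eq:upper}
\|e_h\|_V\sim\|\eps_h(e_h)\|\lesssim\eta_h(\sigma)+O(h).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{eq:femall}) and (\ref{eq:weak}) we have
$a_h(u_h,v)=(\sigma,\eps(v))_\Gamma+O(h^2)\|v\|$. By (\ref{eq:interp}) we have
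$a_h(\pi_h^0u,v)=(\sigma,\eps_h(v))_\Gh+O(h)\|\eps_h(v)\|$. Subtracting gives
(\ref{eq:erroreq}) with $G_h$, and Lemma \ref{lem:geomerr} gives it with $g_h$.

To prove (\ref{eq:lower}) we test with
\begin{equation}\label{eq:osc}
v=\sum_i(\sigma(x_i):d_i)\,\varphi_in_i .
\end{equation}
Then $g_h(\sigma,v)=\eta_h(\sigma)^2$, while
$\|v\|+\|\eps_h(v)\|\lesssim\eta_h(\sigma)$ by (\ref{eq:inverse}) and (\ref{eq:bump}).
To prove (\ref{eq:upper}) we test with $v=e_h$ and use (\ref{eq:gbound}) and
(\ref{eq:korn}).
\end{proof}

\subsection{Two-Sided Error Estimates}

\begin{thm}\label{thm:error}
Let $u$ be a smooth solution to (\ref{eq:weak}) and $u_h$ a solution to (\ref{eq:fem}).
On any surface $\Gamma$,
\begin{align}\label{eq:stresslower}
\eta_h(\sigma)&\lesssim\|\sigma-\sigma_h\|+O(h),
\\ \label{eq:worklower}
\eta_h(\sigma)^2&\lesssim(f,u_h)_\Gh-(f,u)_\Gamma+O(h).
\end{align}
If $\Gamma$ is an ovaloid, then also
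\begin{equation}\label{eq:mainupper}
\|u-u_h\|_V+\|\sigma-\sigma_h\|\lesssim\eta_h(\sigma)+O(h),
\end{equation}
and the following are equivalent: $\eta_h(\sigma)\to0$; $\sigma_h\to\sigma$ in $L^2$;
$u_h\to u$ in $V$; $u_h\rightharpoonup u$ weakly in $L^2$.
\end{thm}
\begin{proof}
By (\ref{eq:interp}), $\sigma_h-\sigma=\mcC_h\eps_h(e_h)+O(h)$. Hence
(\ref{eq:stresslower}) and (\ref{eq:mainupper}) follow from (\ref{eq:lower}) and
(\ref{eq:upper}). Next, (\ref{eq:fem}), (\ref{eq:femall}), and (\ref{eq:interp}) give
\begin{align*}
(f,u_h)_\Gh=a_h(u_h,u_h)
&=a_h(e_h,e_h)+2a_h(u_h,\pi_hu)-a_h(\pi_hu,\pi_hu)
\\
&=a_h(e_h,e_h)+(f,u)_\Gamma+O(h),
\end{align*}
so (\ref{eq:worklower}) follows from (\ref{eq:lower}). Weak convergence implies
$(f,u_h)_\Gh\to(f,u)_\Gamma$, and the equivalences follow from the three estimates.
\end{proof}

\begin{rem}
Estimate (\ref{eq:worklower}) remains valid if a bending term $t^2s_h$ with thickness
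$t\lesssim h^2$ is added to $a_h$. Indeed, $s_h(v,v)\lesssim h^{-4}\|v\|^2$ on $V_h$, so the
test function (\ref{eq:osc}) still has energy $\lesssim\eta_h(\sigma)^2$. Also
$s_h(\pi_hu,\pi_hu)=O(1)$ by (\ref{eq:sinterp}) below. The proof then applies with the
full energy in place of $a_h$.
\end{rem}

\subsection{The Limit Problem}

\begin{thm}\label{thm:limit}
Let $\Gamma$ be an ovaloid. Every sequence of triangulations as in Section \ref{sec:mesh}
with $h\to0$ has a subsequence with the following property. There is a bounded measurable
field $\mcD(x)$ of symmetric positive semidefinite maps on tangential symmetric tensors
such that, for every load $f$,
\begin{equation}
\sigma_h\rightharpoonup\sigma\ \text{ weakly in }L^2,\qquad
u_h\rightharpoonup u_*\ \text{ weakly in }V,
\end{equation}
where $u_*\in V^0$ is the solution to
\begin{equation}\label{eq:limit}
\big((\mcC^{-1}+\mcD)^{-1}\eps(u_*),\eps(v)\big)_\Gamma=(f,v)_\Gamma\qquad\forall v\in V .
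\end{equation}
Moreover, $\eps(u_*-u)=\mcD\sigma$, and along the subsequence
\begin{equation}\label{eq:Dbounds}
\limsup_{h\to0}\eta_h(\tau)^2\lesssim(\mcD\tau,\tau)_\Gamma\lesssim\liminf_{h\to0}\eta_h(\tau)^2
\end{equation}
for all smooth tensor fields $\tau$. In particular, $\mcD=0$ if and only if
$\sum_iA_i|\kappa_i-\kappa(x_i)|^2\to0$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:cont} and (\ref{eq:green}), every smooth tensor field $\tau$ is the exact
stress for the load $-\divs\tau$. Let $e_h^\tau$ be the corresponding error in
Lemma \ref{lem:erroreq}. It depends linearly on $\tau$, and it is bounded in $V$ by
(\ref{eq:upper}).

\paragraph{Weak Convergence of the Stress.} For smooth $w$ we have
$G_h(\tau,\pi_hw)=O(h)$ by (\ref{eq:crude}). Thus $a_h(e_h^\tau,\pi_hw)=O(h)$ by
(\ref{eq:erroreq}), and (\ref{eq:interp}) gives
\[
(\mcC_h\eps_h(e_h^\tau),\eps(w))_\Gamma\to0,\qquad
(\eps_h(e_h^\tau),\mcC\eps(w))_\Gamma\to0 .
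\]
Both $\eps(w)$ and $\mcC\eps(w)$ range over all smooth tensor fields. The discrete fields
are bounded in $L^2$ and tangential up to $O(h)$. Therefore
\begin{equation}\label{eq:weaknull}
\eps_h(e_h^\tau)\rightharpoonup0,\qquad\mcC_h\eps_h(e_h^\tau)\rightharpoonup0
\qquad\text{weakly in }L^2 .
\end{equation}

\paragraph{Definition of $\mcD$.} The forms $b_h(\tau,\tau')=a_h(e_h^\tau,e_h^{\tau'})$ are
symmetric and nonnegative. By (\ref{eq:upper}) and (\ref{eq:gbound}),
$\limsup b_h(\tau,\tau)\lesssim\|\tau\|^2$. Choose a subsequence along which $b_h$ converges
on a countable set of smooth fields that is dense in $\Sigma$. By the bound it converges for
all smooth fields, and
\[
\lim b_h(\tau,\tau')=(\mcD\tau,\tau')_\Gamma
\]
for a bounded, symmetric, nonnegative operator $\mcD$ on $\Sigma$. Estimates
(\ref{eq:lower}) and (\ref{eq:upper}) give (\ref{eq:Dbounds}). The last claim of the theorem
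follows from (\ref{eq:Dbounds}), since the tangential parts $P\tau_jP$ of an orthonormal basis
of the constant symmetric matrices satisfy $\sum_j\eta_h(P\tau_jP)^2=\sum_iA_i|d_i|^2$.

\paragraph{Locality of $\mcD$.} Let $\psi$ be a smooth function, $e=e_h^{\tau'}$, and
$v=\pi_h(\psi e)$. On each element $P_h$ is constant and $P_he$ is affine. Hence
$P_hD_hv=D_h\pi_h(\psi P_he)$, and the interpolation estimate gives
\[
\|P_hD_hv-D_h(\psi P_he)\|_K=O(h)\big(\|e\|_K+\|P_hD_he\|_K\big).
\]
By (\ref{eq:crude}) and (\ref{eq:inverse}), $\|P_hD_he\|\lesssim\|e\|_V=O(1)$. It follows that
\begin{equation}\label{eq:product}
\eps_h(v)=\psi\eps_h(e)+\sym(Pe\otimes\nablas\psi)+O(h)\qquad\text{in }L^2 .
\end{equation}
In particular, $\|v\|+\|\eps_h(v)\|=O(1)$. By definition, $g_h(\psi\tau,e)=g_h(\tau,v)$.
Using (\ref{eq:erroreq}) twice we find
\[
b_h(\psi\tau,\tau')=-g_h(\psi\tau,e)+O(h)=-g_h(\tau,v)+O(h)=a_h(e_h^\tau,v)+O(h).
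\]
Now insert (\ref{eq:product}). The fields $Pe$ are bounded in $H^1(\Gamma)$, hence
precompact in $L^2$, so their contribution tends to zero by (\ref{eq:weaknull}). Thus
\[
b_h(\psi\tau,\tau')=(\psi\,\mcC_h\eps_h(e_h^\tau),\eps_h(e_h^{\tau'}))_\Gh+o(1).
\]
The first term on the right is symmetric in $\tau$ and $\tau'$. In the limit we obtain
$(\mcD(\psi\tau),\tau')_\Gamma=(\mcD(\psi\tau'),\tau)_\Gamma$, that is,
$\mcD(\psi\tau)=\psi\mcD\tau$. By approximation this holds for all $\tau\in\Sigma$ and all
bounded measurable $\psi$. Applying $\mcD$ to a measurable orthonormal frame of tensors, we see
that $\mcD$ is multiplication by a bounded field $\mcD(x)$, which is symmetric and positive
semidefinite almost everywhere.

\paragraph{Conclusion.} Let $f$ be smooth. Then $\sigma_h\rightharpoonup\sigma$ by
(\ref{eq:weaknull}). For smooth $\tau$, (\ref{eq:weaknull}) and (\ref{eq:erroreq}) give
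\[
(\tau,\eps(e_h^\sigma))_\Gamma=(\tau,\eps_h(e_h^\sigma))_\Gh-G_h(\tau,e_h^\sigma)
=b_h(\tau,\sigma)+o(1)\to(\tau,\mcD\sigma)_\Gamma .
\]
Hence $\eps(u_h)\rightharpoonup(\mcC^{-1}+\mcD)\sigma$. By Lemma \ref{lem:cont},
$u_h\rightharpoonup u_*$ in $V$, where $\eps(u_*)=(\mcC^{-1}+\mcD)\sigma$. Since
$(\sigma,\eps(v))_\Gamma=(f,v)_\Gamma$, this is (\ref{eq:limit}). The result extends to all
loads by density, because $u_h$, $\sigma_h$, $u_*$, and $\sigma$ are linear in $f$ and bounded
by $C\|f\|$, uniformly in $h$.
\end{proof}

\subsection{Error Estimates for the Stabilized Method}

In this subsection the constants may depend on $\gamma$.

\begin{thm}\label{thm:stab}
On any surface $\Gamma$, problem (\ref{eq:stabfem}) has a unique solution. If $u$ is a smooth
solution to (\ref{eq:weak}), then $\|\sigma-\mcC_h\eps_h(u_h)\|=O(h)$. On an ovaloid we also
have $\|u-u_h\|_V=O(h)$.
\end{thm}
\begin{proof}
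Let $v\in V_h^0$, $\tn v\tn_h^2=a_h(v,v)+\gamma h^2s_h(v,v)$, and $M=h^{-1}\tn v\tn_h$.

\paragraph{Control of the Rotations.} There is a piecewise constant field $\omega$ such that
$(D_hv)\xi=\eps_h(v)\xi+\omega\times\xi$ for all $\xi$ tangent to $\Gh$. Let $t_E$ be a unit
tangent of the edge $E$, and let $[\cdot]$ denote the jump across $E$. Continuity of $v$ gives
$[\omega]\times t_E=-[\eps_h(v)]t_E$, and by definition $|[\omega]\cdot t_E|=|j_E(v)|$. Hence
$\sum_E|[\omega]|^2\lesssim M^2$. The field $\widetilde\omega\in V_h$ obtained by averaging
$\omega$ at the nodes therefore satisfies
\[
\|\omega-\widetilde\omega\|\lesssim hM,\qquad\|D\widetilde\omega\|\lesssim M .
\]
By the Poincar\'e inequality, $\widetilde\omega$ is within $CM$ of a constant vector in $L^2$.
Applying the inequality again, we find $r\in\mcR$ with this rotation vector such that
$\|v-\pi_hr\|_{H^1(\Gamma)}\lesssim M$. Since $v\in V_h^0$, the splitting (\ref{eq:split}) of
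$v-\pi_hr$ gives $\|r\|\lesssim M$. Thus
\begin{equation}\label{eq:rot}
\|v\|_{H^1(\Gamma)}+\|\widetilde\omega\|_{H^1(\Gamma)}\lesssim M .
\end{equation}
In particular, $\tn\cdot\tn_h$ is a norm on $V_h^0$, and (\ref{eq:stabfem}) is uniquely solvable.

\paragraph{The Geometric Error.} We have $(D_hv)^Tn_h=n_h\times\omega$, and so
$\|\theta(v)-n\times\widetilde\omega\|\lesssim hM$. The field $w=\sigma(n\times\widetilde\omega)$ is
tangential, with $\|w\|_{H^1(\Gamma)}=O(M)$. Let $\rho_h$ be the restriction of $\rho$ to $\Gh$,
regarded as a Lipschitz function on $\Gamma$. Then $\nablash\rho=\nablas\rho_h+O(h^2)$. From
(\ref{eq:fine}), (\ref{eq:rot}), and $|\rho_h|\lesssim h^2$ we get
\begin{equation}\label{eq:Gstab}
G_h(\sigma,v)=(\nablas\rho_h,w)_\Gamma+O(h^2M)=-(\rho_h,\divs w)_\Gamma+O(h^2M)=O(h)\tn v\tn_h .
\end{equation}

\paragraph{Conclusion.} Across an edge, $D_h\pi_hu$ and $n_h$ jump by $O(h)$, and the two
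conormals add up to $O(h)$. Hence $j_E(\pi_hu)=O(h)$ and
\begin{equation}\label{eq:sinterp}
s_h(\pi_hu,\pi_hu)=O(1).
\end{equation}
Take $v=u_h-\pi_h^0u$. Both $a_h$ and $s_h$ vanish on $\pi_h\mcR$. By (\ref{eq:interp}),
(\ref{eq:rot}), and (\ref{eq:sinterp}),
\[
\tn v\tn_h^2=(f,v)_\Gh-a_h(\pi_hu,v)-\gamma h^2s_h(\pi_hu,v)=-G_h(\sigma,v)+O(h)\tn v\tn_h .
\]
By (\ref{eq:Gstab}), $\tn v\tn_h=O(h)$. The two estimates now follow from (\ref{eq:interp})
and (\ref{eq:korn}).
\end{proof}

\begin{rem}\label{rem:normal}
A better normal is another remedy. The method in \cite{HaLa14} uses
$\widetilde n=\pi_hn/|\pi_hn|=n+O(h^2)$, together with the Jacobian $\widetilde Dv$ that agrees
with $D_hv$ on the facet and annihilates $\widetilde n$. By (\ref{eq:chain}),
$|\widetilde Dv-Dv|\lesssim h^2|Dv|$. By (\ref{eq:inverse}), the corresponding strain then differs
from $\eps(v)$ by at most $Ch\|v\|$ in $L^2$. On an ovaloid, Lemma \ref{lem:cont} and Strang's
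lemma give $\|u-u_h\|_V=O(h)$ for that method and smooth loads.
\end{rem}

\section{Examples: Three Families of Meshes}

We return to the facet method (\ref{eq:fem}).

\subsection{Structured Meshes}

Let $S$ be an affine image of the regular hexagonal star. Its six triangles are translates of
two triangles, and $\nabla(\pi Q-Q)$ is invariant under these translations. On the three
translates of one triangle, $\nabla\varphi$ runs through the gradients of the three barycentric
coordinates, which add up to zero. Thus $d(S,k)=0$ by (\ref{eq:planar}).

Suppose that the meshes are obtained by uniform subdivision of a fixed triangulation, mapped to
$\Gamma$ by a homeomorphism that is a smooth embedding on each coarse triangle. Then all but
$O(h^{-1})$ of the stars $S_i$ are within $O(h^2)$ of a star of the above kind.
Lemma \ref{lem:planar} gives $\eta_h(\sigma)=O(h^{1/2})$. On an ovaloid the method therefore
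converges with order at least $1/2$ for smooth loads.

\subsection{Randomly Perturbed Meshes}

As in the experiments of \cite{HaLa17}, we now move the nodes at random. Start from any family
as in Section \ref{sec:mesh}, keep the connectivity, and replace $x_i$ by $p(x_i+\delta h\xi_i)$.
Here the $\xi_i$ are independent and uniformly distributed in the unit discs of the tangent
planes. The number $\delta>0$ is arbitrary, but fixed and small in terms of the mesh regularity,
so that the perturbed meshes again satisfy our assumptions uniformly.

\begin{thm}\label{thm:random}
Consider a sequence of perturbed meshes whose mesh sizes satisfy $\sum h^2<\infty$. There is
$c_\delta>0$ such that, almost surely,
\begin{equation}\label{eq:random}
\liminf_{h\to0}\eta_h(\tau)^2\geq c_\delta\int_\Gamma|\kappa|^2|\tau|^2
\end{equation}
for all smooth tensor fields $\tau$. Thus, on any surface, the method fails to converge to any
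smooth solution with $|\kappa||\sigma|\not\equiv0$. On an ovaloid, almost surely, every limit
$\mcD$ in Theorem \ref{thm:limit} is uniformly positive definite, and for no load $f\neq0$ does
a subsequence of $u_h$ converge weakly to $u$.
\end{thm}
\begin{proof}
{\bf Nondegeneracy.} Let $k$ and $\tau$ be nonzero symmetric $2\times2$ matrices. Let $S$ be a
planar star with center $0$ and neighbors $y_1,\dots,y_N$ in counterclockwise order, where
$N\geq3$ and $y_{N+1}=y_1$. We claim that $\tau:d(S,k)$ does not vanish on any open set of such
stars. Put $\Delta_j=\det(y_j,y_{j+1})$. On the $j$th triangle,
\[
\nabla\pi Q=\Delta_j^{-1}J\big(Q(y_{j+1})y_j-Q(y_j)y_{j+1}\big),\qquad
\nabla\varphi=\Delta_j^{-1}J(y_{j+1}-y_j).
\]
Therefore
\begin{equation}\label{eq:rational}
\frac{|S|}3\,\tau:d(S,k)=\sum_{j=1}^N\Big(\frac{R_j}{\Delta_j}-\frac{\tau:k}6\Delta_j\Big),
\end{equation}
with the polynomials
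$R_j=\frac12J\big(Q(y_{j+1})y_j-Q(y_j)y_{j+1}\big)\cdot\tau J(y_{j+1}-y_j)$.
If the rational function on the right of (\ref{eq:rational}) vanished on an open set, it would
vanish identically. Then $R_1=0$ wherever $\Delta_1=0$ and the other $\Delta_j$ are nonzero.
Choosing $y_1=t\neq0$, $y_2=-t$, and the other points in general position, we would get
$(t\cdot kt)(Jt\cdot\tau Jt)=0$ for all $t$. This is impossible for a product of two nonzero
polynomials.

\paragraph{Expectation.} The rescaled unperturbed stars $h^{-1}S_i$ lie in a compact set of
nondegenerate planar stars of bounded valence. For $S$ in this set, let $S+\delta\xi$ be obtained
by moving the nodes independently and uniformly in discs of radius $\delta$. The expectation of
$(\tau:d(S+\delta\xi,k))^2$ is continuous in $(S,k,\tau)$ and homogeneous of degree two in each of
$k$ and $\tau$. By the claim it is positive for $k,\tau\neq0$. By compactness it is at least
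$c|k|^2|\tau|^2$, with $c>0$ depending on $\delta$.

Identify nearby tangent planes by rotations through angles $O(h)$. The rescaled projected star of
the perturbed mesh is then $h^{-1}S_i+\delta\xi$ up to a translation and an error $O(h)$. By
Lemma \ref{lem:planar} and summation over the nodes, we obtain for each smooth tensor field
\[
\mathbb{E}\,\eta_h(\tau)^2\geq c_\delta\int_\Gamma|\kappa|^2|\tau|^2-O(h).
\]

\paragraph{Conclusion.} The sum $\eta_h(\tau)^2$ has $O(h^{-2})$ terms of size $O(h^2)$, and each
is independent of all but a bounded number of the others. Its variance is therefore $O(h^2)$.
Chebyshev's inequality and the Borel--Cantelli lemma give (\ref{eq:random}) almost surely for a
countable, uniformly dense set of smooth $\tau$. It extends to all smooth $\tau$, since $\eta_h$
is a seminorm with $\eta_h(\tau)\lesssim\|\tau\|_{L^\infty(\Gamma)}$. The failure for smooth
solutions follows from (\ref{eq:stresslower}) and (\ref{eq:worklower}). On an ovaloid,
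(\ref{eq:Dbounds}) shows that $\mcD$ is uniformly positive definite, and then
$\eps(u_*-u)=\mcD\sigma\neq0$ whenever $f\neq0$.
\end{proof}

\subsection{A Sphere under Pressure}

Let $\Gamma$ be the unit sphere and $f=n$. With $\alpha=\mu+\lambda$, the exact solution is
$u=n/(4\alpha)$ and $\sigma=P/2$. Start from any family of triangulations as in
Section \ref{sec:mesh}. Split each triangle $T$ into three by inserting a node at the radial
projection of its centroid. The resulting meshes are again shape regular and quasi uniform.

\begin{thm}\label{thm:sphere}
On these meshes the mean radial displacement satisfies
\begin{equation}
\int_\Gh u_h\cdot n\geq\Big(1+\frac49(1+\nu)^2-O(h)\Big)\int_\Gamma u\cdot n .
\end{equation}
For $\nu=0.3$ the limiting factor exceeds $1.75$.
\end{thm}
\begin{proof}
Let $T$ have exterior normal $n_T$ and side lengths $l_1,l_2,l_3$. Put $L=\sum_jl_j^2$ and
$q_T=24|T|^2/L^2$, and let $\varphi_T$ be the hat function of the new node. The centroid has
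squared distance $1-L/9$ from the origin. Hence the new node lies at height
$H_T=(L/18)(1+O(h))$ above $T$. The new triangle adjacent to the $j$th side has area
$(|T|/3)(1+O(h))$, and on it $P_hn_T=H_T\nablash\varphi_T$ and
$|\nablash\varphi_T|=(3l_j/(2|T|))(1+O(h))$. Thus
\[
\eps_h(q_T\varphi_Tn_T)=q_TH_T\nablash\varphi_T\otimes\nablash\varphi_T
\]
has rank one and trace $3l_j^2/L+O(h)$. Up to $O(h)$, the mean of these three traces is $1$.
By Heron's formula $16|T|^2=L^2-2\sum_jl_j^4$, the mean of their squares is $3/2-q_T$.

For fixed $s,t\in\IR$ let $v=s\,\pi_hn-t\sum_Tq_T\varphi_Tn_T$. Here $\pi_hn$ is the identity map
of $\Gh$, so that $\eps_h(\pi_hn)=P_h$. Let $q$ be the area weighted mean of the $q_T$, and let
$\beta=2\mu+\lambda$. Then
\begin{align*}
|\Gamma|^{-1}(f,v)_\Gamma&=s-tq/3+O(h),
\\
|\Gamma|^{-1}a_h(v,v)&=4\alpha s^2-4\alpha st+\beta t^2(3/2-q)+O(h).
\end{align*}
By (\ref{eq:femall}),
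\[
(f,u_h)_\Gh=a_h(u_h,u_h)\geq2a_h(u_h,v)-a_h(v,v)=2(f,v)_\Gamma-a_h(v,v)+O(h^2).
\]
With $t=2/(3\beta)$ and $s=t/2+1/(4\alpha)$ the terms containing $q$ cancel, and we obtain
\[
|\Gamma|^{-1}(f,u_h)_\Gh\geq\frac1{4\alpha}+\frac{4\alpha}{9\beta^2}-O(h).
\]
Since $|\Gamma|^{-1}(f,u)_\Gamma=1/(4\alpha)$ and $\alpha/\beta=(1+\nu)/2$, the claim follows.
\end{proof}

We end with two comments.
\begin{itemize}
\item Two common checks do not detect the failure. On an ovaloid the method converges under
uniform subdivision, and on all admissible meshes the stress is correct after local averaging.
The error appears in the displacement, the energy, and the elementwise stress.
\item All results concern the linear membrane model on closed surfaces. Stability of the facet
method and the description of its limit are proved for ovaloids only, whereas the lower bounds
and the stress estimate for the stabilized method hold for curvature of any sign.
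\end{itemize}

\begin{thebibliography}{99}

\bibitem{AkSP92} J.~L. Akian and E.~Sanchez-Palencia. Approximation de coques \'elastiques
minces par facettes planes. Ph\'enom\`enes de blocage membranaire.
{\em C. R. Acad. Sci. Paris}, 315:363--369, 1992.

\bibitem{BaPi90} I.~Babu\v{s}ka and J.~Pitk\"aranta. The plate paradox for hard and soft simple
support. {\em SIAM J. Math. Anal.}, 21:551--576, 1990.

\bibitem{BeTrDu89} M.~Bernadou, P.~Trouv\'e, and Y.~Ducatel. Approximation of general shell
problems by flat plate elements, Part 1. {\em Comput. Mech.}, 5:175--208, 1989.

\bibitem{ChBa11} D.~Chapelle and K.-J. Bathe. {\em The Finite Element Analysis of Shells:
Fundamentals}. Springer, second edition, 2011.

\bibitem{CiLo96} P.~G. Ciarlet and V.~Lods. On the ellipticity of linear membrane shell
equations. {\em J. Math. Pures Appl.}, 75:107--124, 1996.

\bibitem{CoMo03} D.~Cohen-Steiner and J.-M. Morvan. Restricted Delaunay triangulations and normal
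cycle. In {\em Proc. 19th Symposium on Computational Geometry}, pages 312--321, 2003.

\bibitem{De16} M.~Dehn. \"Uber die Starrheit konvexer Polyeder. {\em Math. Ann.},
77:466--473, 1916.

\bibitem{De09} A.~Demlow. Higher-order finite element methods and pointwise error estimates for
elliptic problems on surfaces. {\em SIAM J. Numer. Anal.}, 47:805--827, 2009.

\bibitem{DeKi26} A.~Demlow and O.~Kilicer. Error analysis of penalized $H({\rm div})$-conforming
finite element methods for surface Stokes problems. arXiv:2609.28729, 2026.

\bibitem{Dz88} G.~Dziuk. Finite elements for the Beltrami operator on arbitrary surfaces. In
{\em Lecture Notes in Math.} 1357, pages 142--155. Springer, 1988.

\bibitem{GaHuLiZh26} G.~Gao, K.~Hu, B.~Li, and G.~Zhang. Finite element methods for isometric
embedding of Riemannian manifolds. arXiv:2602.18722, 2026.

\bibitem{GrHiDeSc03} E.~Grinspun, A.~N. Hirani, M.~Desbrun, and P.~Schr\"oder. Discrete shells.
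In {\em Proc. Symposium on Computer Animation}, pages 62--67, 2003.

\bibitem{HaHo06} Q.~Han and J.-X. Hong. {\em Isometric Embedding of Riemannian Manifolds in
Euclidean Spaces}. American Mathematical Society, 2006.

\bibitem{HaLa14} P.~Hansbo and M.~G. Larson. Finite element modeling of a linear membrane shell
problem using tangential differential calculus. {\em Comput. Methods Appl. Mech. Engrg.},
270:1--14, 2014. Preprint version: arXiv:1203.3292.

\bibitem{HaLa17} P.~Hansbo and M.~G. Larson. A stabilized finite element method for the Darcy
problem on surfaces. arXiv:1511.03747, 2015.

\bibitem{HaLaLa20} P.~Hansbo, M.~G. Larson, and K.~Larsson. Analysis of finite element methods for
vector Laplacians on surfaces. {\em IMA J. Numer. Anal.}, 40:1652--1701, 2020.

\bibitem{HaLaZa15} P.~Hansbo, M.~G. Larson, and S.~Zahedi. Stabilized finite element approximation
of the mean curvature vector on closed surfaces. {\em SIAM J. Numer. Anal.}, 53:1806--1832, 2015.

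\bibitem{HaPr23} H.~Hardering and S.~Praetorius. Tangential errors of tensor surface finite
elements. {\em IMA J. Numer. Anal.}, 43:1543--1585, 2023.

\bibitem{HiPoWa06} K.~Hildebrandt, K.~Polthier, and M.~Wardetzky. On the convergence of metric and
geometric properties of polyhedral surfaces. {\em Geom. Dedicata}, 123:89--112, 2006.

\bibitem{IzLa24} I.~Izmestiev and W.~Y. Lam. Discrete Laplacians -- spherical and hyperbolic.
arXiv:2408.04877, 2024.

\bibitem{LaPi16} W.~Y. Lam and U.~Pinkall. Holomorphic vector fields and quadratic differentials on
planar triangular meshes. arXiv:1506.08099, 2015.

\bibitem{MuTa97} F.~Murat and L.~Tartar. $H$-convergence. In {\em Topics in the Mathematical
Modelling of Composite Materials}, pages 21--43. Birkh\"auser, 1997.

\bibitem{Ni53} L.~Nirenberg. The Weyl and Minkowski problems in differential geometry in the large.
{\em Comm. Pure Appl. Math.}, 6:337--394, 1953.

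\end{thebibliography}
\end{document}
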